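\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\IP}{\mathbb{P}}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Nodal Enriques surfaces and Reye congruences]
{A short proof that nodal Enriques surfaces are Reye congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without vector bundles or classification results, of the theorem of Martin, Mezzedimi and Veniani that classical nodal Enriques surfaces are Reye congruences. It applies to non-classical Enriques surfaces as well.
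\end{abstract}

\maketitle

\section{Introduction}

Let \(X\) be an Enriques surface over an algebraically closed field \(k\) of any characteristic. It is called \emph{classical} if \(K_X \not\sim 0\), which is automatic outside characteristic~\(2\), and \emph{nodal} if it contains a smooth rational curve. We say that \(X\) is a \emph{Reye congruence} if one of its Fano models, which are possibly singular surfaces of degree \(10\) in \(\IP^5\), lies on a smooth quadric (Definition~\ref{def:Fano}). Such a quadric is a copy of the Grassmannian of lines in \(\IP^3\), whence the word congruence.

Cossec \cite{Cossec:Reye} showed that a general nodal Enriques surface is a Reye congruence. Dolgachev and Reider \cite{DR} and Conte and Verra \cite{CV} studied these models by means of a vector bundle of rank~\(2\), the Reye bundle. The case of an arbitrary classical nodal surface was settled by Martin, Mezzedimi and Veniani \cite[Theorem~1.1]{MMV}. The purpose of this note is to give a simpler proof of their theorem. The hypothesis \(K_X \not\sim 0\) plays no role in it, so we omit it from the statement.

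\begin{theorem} \label{thm:main}
Let \(X\) be a nodal Enriques surface, classical or not. Then \(X\) is a Reye congruence.
\end{theorem}

The proof in \cite{MMV} has two parts. The first is a criterion, extending one of Cossec: a Fano polarization \(H\) maps \(X\) into a smooth quadric if \(|H - 2E + K_X| \neq \emptyset\) for a suitable isotropic divisor \(E\). It is obtained from an analysis of degenerate \(10\)-sequences and of the Reye bundle, and it appeals to \cite{CV} when \(H\) is ample. The second part constructs such an \(H\). It relies on the existence of special \(3\)-sequences \cite{MMV:nd3} and on the classification of extra-special surfaces \cite{MMV:extra}, whose three families are handled one at a time.

We keep this division, and we owe the statement of the criterion to \cite{MMV}, but we replace both arguments. In Section~\ref{sec:syzygies}, we write down the quadric directly. The Koszul complex of the net \(|H-E|\) yields a relation \(x_0y_0 + x_1y_1 + x_2y_2 = 0\) among sections of \(\cO_X(H)\), and we check that these six sections form a basis. Whether \(H\) is ample makes no difference. In Section~\ref{sec:existence}, we construct \(H\). All vectors of square \(-2\) in the Enriques lattice are isometric, so the class of any smooth rational curve has the numerical shape \(H - 2E\), up to sign. Reflections make \(H\) and \(H-E\) nef, and the difference \(H-2E\) is then automatically effective. The only outside inputs are the three textbook facts recalled in Section~\ref{sec:preliminaries}.

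\begin{remark}
Both tools are classical. Koszul complexes are a standard source of equations of projective varieties (see \cite{Green}), and reflection groups are applied to curves on Enriques surfaces in \cite{Cossec:Picard} and \cite{CD:curves}, for instance.
\end{remark}

\section{Preliminaries} \label{sec:preliminaries}

This section lists the results that we quote, all of which hold for every Enriques surface, and ends with a consequence of the Hodge index theorem.

Throughout, \(X\) is an Enriques surface over \(k\): it is smooth and projective, \(b_2(X) = 10\), and \(K_X \equiv 0\). Here \(\equiv\) stands for numerical equivalence, while \(\sim\) stands for linear equivalence. We abbreviate \(H^i(X,\cO_X(D))\) to \(H^i(D)\) and call its dimension \(h^i(D)\). Riemann--Roch reads \(\chi(\cO_X(D)) = D^2/2 + 1\). By adjunction, the irreducible curves of negative square are precisely the smooth rational curves, or \emph{\((-2)\)-curves}.

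\begin{fact}[{\cite[Section~1.5]{CDL}, \cite[Theorem~1.14.4]{Nikulin}}] \label{fact:lattice}
The lattice \(\Num(X)\) is even and unimodular of signature \((1,9)\). It contains vectors \(f_1,\ldots,f_{10}\) with \(f_i.f_j = 1 - \delta_{ij}\) whose sum is divisible by \(3\). Its isometry group acts transitively on the vectors of square \(-2\).
\end{fact}

A vector \(r \in \Num(X)\) of square \(-2\) defines the reflection \(\sigma_r(x) = x + (x.r)r\). The \emph{Weyl group} \(W\) of \(X\) is generated by the reflections in the classes of \((-2)\)-curves. It preserves the \emph{positive cone}, that is, the component of \(\{x^2 > 0\}\) containing the ample classes.

\begin{fact}[{\cite[Theorem~3.2.1]{CD}, \cite[Theorem~2.3.3]{CDL}}] \label{fact:Weyl}
If \(x \in \Num(X)\) lies in the positive cone, then its \(W\)-orbit contains exactly one nef class \(x'\), and \(x - x'\) is a combination of \((-2)\)-curves with non-negative integer coefficients.
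\end{fact}

For a divisor or a numerical class \(D\) with \(D^2 > 0\), put
\[
    \Phi(D) = \min \{\, |D.x| : x \in \Num(X),\ x \neq 0,\ x^2 = 0 \,\}.
\]
This number is invariant under isometries. If \(D\) is nef, it is also the smallest degree of \(D\) on a half-fiber of a genus one fibration \cite[Lemma~2.4.10]{CDL}, which is the definition used in \cite{MMV}.

\begin{fact} \label{fact:systems}
Let \(D\) be a nef divisor.
\begin{enumerate}
    \item If \(D^2 = 0\) and \(h^0(D) \geq 2\), then \(D \equiv nF\) for a divisor \(F \not\equiv 0\) and an integer \(n \geq 2\) \textup{\cite[Corollary~2.2.9]{CDL}}.
    \item If \(D^2 > 0\) and \(\Phi(D) \geq 2\), then \(h^0(D) = D^2/2 + 1\) and \(|D|\) has no base points \textup{\cite[Corollary~1.5.1, Proposition~3.1.6, Theorem~4.4.1]{CD}}.
\end{enumerate}
\end{fact}

\begin{definition} \label{def:Fano}
A nef divisor \(H\) is a \emph{Fano polarization} if \(H^2 = 10\) and \(\Phi(H) = 3\). By Fact~\ref{fact:systems}, it defines a morphism \(\varphi_H \colon X \to \IP^5\), whose image is a \emph{Fano model} of \(X\). If this image lies on a smooth quadric, then \(H\) is a \emph{Fano--Reye polarization} and \(X\) is a \emph{Reye congruence}.
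\end{definition}

For any Fano polarization, \(\varphi_H\) is birational onto a normal surface of degree \(10\) whose singularities are rational double points \cite[Theorem~2.4.16]{CDL}. Thus only the quadric is at issue.

\begin{lemma} \label{lem:Hodge}
Let \(h, e \in \Num(X)\) satisfy \(h^2 = 10\), \(\Phi(h) = 3\), \(e^2 = 0\) and \(h.e = 3\). Put \(l = h - e\), so that \(l^2 = 4\) and \(h.l = 7\).
\begin{enumerate}
    \item We have \(\Phi(l) \geq 2\).
    \item If \(x \in \Num(X)\) and \(x^2 = -2\), then \((h.x)(l.x) \geq 0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors \(e = h - l\) and \(e' = 5l - 2h\) are isotropic and \(e.e' = 9\), so the orthogonal complement of the plane they span is negative definite. The projection of a vector \(x\) to this plane has square \(\frac{2}{9}(e.x)(e'.x)\). With \(a = h.x\) and \(b = l.x\), we get
\[
    9x^2 \leq 2(a-b)(5b-2a).
\]
If \(x \neq 0\) is isotropic, we may change its sign so that \(a \geq 3\). The right-hand side would be negative for \(b \leq 1\), so \(b \geq 2\). This proves (1). If \(x^2 = -2\) and \(ab < 0\), we may assume \(a \geq 1\) and \(b \leq -1\). The inequality then gives \(-18 \leq -28\), which is absurd. This proves (2).
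\end{proof}

\section{Syzygies and smooth quadrics} \label{sec:syzygies}

The goal of this section is the criterion of Theorem~\ref{thm:criterion}. We fix a Fano polarization \(H\) and a divisor \(E\) such that
\begin{equation} \label{eq:condition}
    E^2 = 0, \qquad H.E = 3, \qquad H - E \text{ is nef}, \qquad |H - 2E + K_X| \neq \emptyset.
\end{equation}
Put \(L = H - E\) and \(V = H^0(L)\). Then \(L^2 = 4\) and \(L.E = 3\), and \(\Phi(L) \geq 2\) by Lemma~\ref{lem:Hodge}. By Fact~\ref{fact:systems}, \(\dim V = 3\) and \(|L|\) has no base points.

\begin{lemma}[{cf.\ \cite[Proposition~2.3]{MMV}}] \label{lem:rigid}
If \(B \geq 0\) is a divisor with \(L.B = 0\), then \(h^0(E + B) = 1\). Moreover, \(h^1(E) = 0\).
\end{lemma}

\begin{proof}
Since \(L.(K_X - E) < 0\), we have \(h^2(E) = 0\), so \(h^0(E) = 1 + h^1(E)\) by Riemann--Roch. It is therefore enough to show that \(h^0(E + B) \leq 1\).

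If not, the moving part \(D\) of \(|E + B|\) is nef, with \(h^0(D) \geq 2\) and \(0 \leq L.D \leq 3\). If \(D^2 = 0\), then Fact~\ref{fact:systems} gives \(L.D \geq 2\Phi(L) \geq 4\), which is impossible. So \(D^2 \geq 2\), and the Hodge index inequality \(4D^2 \leq (L.D)^2\) forces \(D^2 = 2\) and \(L.D = 3\). But then \((L - D)^2 = 0\) and \(L.(L - D) = 1\), against \(\Phi(L) \geq 2\).
\end{proof}

From now on we take \(E\) to be effective, and we let \(s \in H^0(E)\) be its equation.

\begin{definition}
A \emph{syzygy} is an element of the kernel of the multiplication map \(V \otimes H^0(H) \to H^0(H + L)\). It is \emph{trivial} if it is a sum of tensors of the form \(u \otimes sv - v \otimes su\) with \(u, v \in V\).
\end{definition}

\begin{lemma} \label{lem:syzygy}
There is a non-trivial syzygy.
\end{lemma}

\begin{proof}
As \(V\) generates \(\cO_X(L)\), the Koszul complex
\[
    0 \to \cO_X(E - L) \to {\textstyle\bigwedge^2} V \otimes \cO_X(E) \to V \otimes \cO_X(H) \to \cO_X(H + L) \to 0
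\]
is exact. Let \(\mathcal{N}\) be the kernel of \(V \otimes \cO_X(H) \to \cO_X(H + L)\). Its global sections are the syzygies. By Lemma~\ref{lem:rigid}, we have an exact sequence
\[
    {\textstyle\bigwedge^2} V \otimes ks \to H^0(X,\mathcal{N}) \to H^1(E - L) \to 0,
\]
and the image of the first map is the space of trivial syzygies. Now \((E - L)^2 = -2\), so \(\chi(\cO_X(E - L)) = 0\). By Serre duality and \eqref{eq:condition},
\[
    h^1(E - L) \geq h^2(E - L) = h^0(H - 2E + K_X) > 0. \qedhere
\]
\end{proof}

\begin{proposition} \label{prop:basis}
Let \(u_0, u_1, u_2\) be a basis of \(V\), and let \(\tau = \sum_i u_i \otimes y_i\) be a non-trivial syzygy. Then \(su_0, su_1, su_2, y_0, y_1, y_2\) form a basis of \(H^0(H)\).
\end{proposition}

\begin{proof}
Since \(h^0(H) = 6\), it suffices to prove linear independence. Suppose that it fails. The \(su_i\) are independent, so a non-trivial linear combination of the \(y_i\) lies in \(sV\). In other words, the contraction of \(\tau\) with some non-zero linear form on \(V\) lies in \(sV\). Rewriting \(\tau\) in a suitable basis of \(V\), we may assume that \(y_0 = s(\alpha u_0 + v)\) with \(\alpha \in k\) and \(v \in \langle u_1, u_2 \rangle\). Subtracting the trivial syzygy \(u_0 \otimes sv - v \otimes su_0\), we may also assume that \(v = 0\). Thus
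\begin{equation} \label{eq:relation}
    \alpha s u_0^2 + u_1y_1 + u_2y_2 = 0.
\end{equation}
We will show that \(\tau\) is trivial.

Let \(B \geq 0\) be the fixed part of the pencil \(\langle u_1, u_2 \rangle\), and let \(t\) be its equation. Write \(u_1 = tm_1\) and \(u_2 = tm_2\), so that the divisors of \(m_1, m_2 \in H^0(L - B)\) have no common component. Since \(|L|\) has no base points, \(u_0\) vanishes nowhere on \(B\), and hence \(L.B = 0\).

First, we prove that \(\alpha = 0\). After a general change of basis of \(\langle u_1, u_2 \rangle\), which does not affect \(y_0\), the divisor \(M = \Div(m_1)\) has no component in common with \(E + B\). Using \(L - E = 2L - H\) and the nefness of \(H\), we find
\[
    M.(L - E) = (L - B).(2L - H) = 1 + H.B > 0.
\]
So \(M\) has an irreducible component \(\Gamma\) with \(\Gamma.(E - L) < 0\). On the integral curve \(\Gamma\), the section \(u_1\) vanishes identically, while \(s\) and \(u_2\) do not. In particular, \(u_0\) and \(u_2\) have no common zero on \(\Gamma\). If \(\alpha \neq 0\), then \eqref{eq:relation} shows that
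\[
    \frac{s}{u_2} = -\frac{y_2}{\alpha u_0^2}
\]
on \(\Gamma\) near every zero of \(u_2\). Hence \(s/u_2\) is a non-zero regular section of \(\cO_\Gamma(E - L)\). This is impossible for a line bundle of negative degree, so \(\alpha = 0\) and \(y_0 = 0\).

Now \eqref{eq:relation} reads \(m_1y_1 + m_2y_2 = 0\). As \(m_1\) and \(m_2\) are coprime in every local ring of \(X\), we have \(y_1 = gm_2\) and \(y_2 = -gm_1\) for some \(g \in H^0(H - L + B) = H^0(E + B)\). By Lemma~\ref{lem:rigid}, \(g = \lambda st\) with \(\lambda \in k\). Therefore \(\tau = \lambda(u_1 \otimes su_2 - u_2 \otimes su_1)\) is trivial, a contradiction.
\end{proof}

\begin{theorem} \label{thm:criterion}
If a Fano polarization \(H\) admits a divisor \(E\) satisfying \eqref{eq:condition}, then \(H\) is a Fano--Reye polarization.
\end{theorem}

\begin{proof}
Choose a basis \(u_0,u_1,u_2\) of \(V\) and, by Lemma~\ref{lem:syzygy}, a non-trivial syzygy \(\sum_i u_i \otimes y_i\). By Proposition~\ref{prop:basis}, the sections \(x_i = su_i\) and \(y_i\) are homogeneous coordinates on the target of \(\varphi_H\). Multiplying \(\sum_i u_iy_i = 0\) by \(s\), we see that \(\varphi_H(X)\) lies on the quadric
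\[
    x_0y_0 + x_1y_1 + x_2y_2 = 0,
\]
which is smooth in every characteristic.
\end{proof}

\begin{remark}
For classical \(X\), Theorem~\ref{thm:criterion} is the criterion of \cite[Section~3]{MMV}, where \(E\) appears as a half-fiber together with its tail. The group \(H^1(E - L)\) is computed there in the same way, and a non-zero class in it defines the Reye bundle as an extension of \(\cO_X(L)\) by \(\cO_X(E)\). Our quadric is modelled on the Pl\"ucker relation among the sections of that bundle.
\end{remark}

\section{Fano--Reye polarizations on nodal Enriques surfaces} \label{sec:existence}

It remains to find divisors to which the criterion applies.

\begin{proposition} \label{prop:existence}
If \(X\) is nodal, then there are a Fano polarization \(H\) and a divisor \(E\) satisfying \eqref{eq:condition}.
\end{proposition}

\begin{proof}
Take \(f_1,\ldots,f_{10}\) as in Fact~\ref{fact:lattice}, and put \(h = \frac{1}{3}\sum_i f_i\) and \(e = f_1\). Then \(h.f_i = 3\) for all \(i\), and
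\begin{equation} \label{eq:numerical}
    h^2 = 10, \qquad e^2 = 0, \qquad h.e = 3, \qquad \Phi(h) = 3.
\end{equation}
For the last equality, let \(x \neq 0\) be isotropic, with its sign chosen so that \(h.x > 0\). Since the signature is \((1,9)\), either \(x\) is a positive multiple of one of the primitive vectors \(f_i\), or \(x.f_i \geq 1\) for all \(i\). In both cases \(h.x \geq 3\).

The conditions \eqref{eq:numerical} are invariant under isometries, and they imply that \(c = h - 2e\) has square \(-2\). By Fact~\ref{fact:lattice}, we may apply an isometry to the pair \((h,e)\) so that \(c\) becomes the class of a \((-2)\)-curve. Replacing \((h,e)\) by \((-h,-e)\) if necessary, we obtain that
\begin{equation} \label{eq:reflection}
    h \text{ lies in the positive cone} \qquad \text{and} \qquad \sigma_c \in W.
\end{equation}
The vector \(l = h - e\) also lies in the positive cone, because \(l^2 = 4\) and \(h.l = 7\). Since \(\sigma_{w(c)} = w\sigma_cw^{-1}\), the conditions \eqref{eq:reflection} persist when we apply any \(w \in W\) to \((h,e)\). By Fact~\ref{fact:Weyl}, we may therefore assume that \(h + l\) is nef.

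It follows that \(h\) and \(l\) are both nef. Indeed, as they lie in the positive cone, only \((-2)\)-curves \(R\) need to be tested. The integers \(h.R\) and \(l.R\) have non-negative sum, and they have non-negative product by Lemma~\ref{lem:Hodge}, so neither is negative.

Finally, \(l.c = 1\), so \(l + c = \sigma_c(l)\) belongs to the \(W\)-orbit of the nef class \(l\). Fact~\ref{fact:Weyl}, applied to \(x = l + c\), shows that \(c\) is the class of an effective divisor \(C\). Let \(E\) be any divisor of class \(e\), and put \(H = 2E + C - K_X\). Then \(H\) has class \(h\), so it is a Fano polarization; \(H - E\) has class \(l\), so it is nef; and \(C \in |H - 2E + K_X|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The divisor \(H\) of Proposition~\ref{prop:existence} is a Fano--Reye polarization by Theorem~\ref{thm:criterion}.
\end{proof}

\end{document}
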